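\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ol}{\overline}

\title[The four-parameter family: a short proof]{Complex Hadamard matrices of order $6$:\\ a short route to the four-parameter family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that there is a four-parameter family of complex Hadamard matrices of order $6$. Near the Fourier matrix, the unimodular matrices and the rescaled unitary matrices lie in a common manifold of dimension $57$, in which they meet transversally. Only first derivatives are needed, and they are computed by hand. As a supplement we show that the entries of a $3\times3$ corner can serve as the parameters, and that the matrices are recovered from it through two sextic polynomials.
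\end{abstract}

\maketitle

\section{Introduction}

A complex Hadamard matrix of order $n$ is a matrix $H$ with entries on the unit circle $\T$ and with $HH^\ast=nI$. Two such matrices are equivalent if they differ by permuting rows and columns and multiplying them by phases. Each class has a dephased member, whose first row and column consist of numbers $1$, and it has only finitely many of these. A $k$-parameter family is a smooth family of dephased complex Hadamard matrices whose Jacobian has constant rank $k$.

The orders $n\leq5$ have been understood since Haagerup's paper \cite{Ha}. In order $6$, Karlsson \cite{K1}, \cite{K2} proved that the matrices having a $2\times2$ Hadamard submatrix form, up to equivalence, a three-parameter family $K_6^{(3)}$. A fourth parameter was predicted by Bengtsson et al.\ \cite{BBE}, and was observed numerically around the Fourier matrix $F_6$ in \cite{SNS}. Its existence is the main result of Sz\"oll\H{o}si's thesis \cite[Chapter 2]{Sz1}; see also \cite{Sz2}. We prove it in the form of the following

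\begin{thm}\label{main}
Complex Hadamard matrices of order $6$ admit a four-parameter family. More precisely, in a neighbourhood of $F_6$ the dephased complex Hadamard matrices form a real-analytic manifold of dimension $4$.
\end{thm}

Let us recall the earlier approaches. Sz\"oll\H{o}si starts from a $3\times3$ corner, finds the two adjacent blocks from the roots of sextic polynomials, and obtains the last block from orthogonality. The difficulty is to see that all three new blocks are unimodular for an open set of corners, and here \cite{Sz1} relies on experiments. The first rigorous proof is due to Bondal and Zhdanovskiy \cite{BZ}. It uses moduli spaces of representations, an elliptic fibration and varieties of general type. Very recently C\'ardenes Wuttig and Tindall \cite{CT1} completed Sz\"oll\H{o}si's programme to a full classification, and they simplified their reconstruction in \cite{CT2}. There the adjacent blocks are labelled by a complex invariant, both possible labels are shown to be realized, and conjugate labels are shown to make the last block unimodular. A chart around $F_6$ is also given in \cite{CT2}.

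So the theorem is known, and the results of \cite{CT1}, \cite{CT2} go well beyond it. Our contribution is a proof in which no block has to be constructed and no unimodularity has to be verified. The Hadamard matrices are the intersection of two manifolds of dimension $36$ in $\mathbb{R}^{72}$. We exhibit $15$ independent equations satisfied by \emph{both} manifolds. Inside their zero set the intersection at $F_6$ is transversal, so it has dimension $36+36-57=15$, and dephasing removes $11$ of these dimensions.

The closest earlier work is \cite{BZ}. The identity in Lemma \ref{identity} is theirs, and they too combine it with a splitting into four blocks and take $F_6$ as the base point. The transversality argument replaces their algebraic geometry.

Sections \ref{ingr} and \ref{family} contain the entire proof of Theorem \ref{main}. Section \ref{dil} is a supplement, in which we recover Sz\"oll\H{o}si's description of the family by corners and sextics.

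\section{The ingredients}\label{ingr}

We index the rows and columns of $6\times6$ matrices by $\mathbb{Z}_6$, and write $\zeta=\mathbf{e}^{2\pi\ii/6}$ and $F=F_6=[\zeta^{jk}]$. A matrix is called unimodular if all of its entries lie in $\T$. The sets
\[\cT=\{X: X\text{ is unimodular}\},\qquad \cU=\{X: XX^\ast=6I\}\]
are real-analytic submanifolds of $\mathcal{M}_6(\mathbb{C})=\mathbb{R}^{72}$, each of dimension $36$, and $\cT\cap\cU$ is the set of complex Hadamard matrices.

\subsection{Equations common to both manifolds}

For a complex $3\times3$ matrix $M$ with rows $m_1,m_2,m_3$ put
\[\rho(M)=\prod_{p<q}\left(|\langle m_p,m_q\rangle|^2-1\right).\]
This number does not depend on the order of the rows or of the columns. We begin with the following

\begin{lem}[Bondal--Zhdanovskiy, {\cite[Section 3.2]{BZ}}]\label{identity}
If $M$ is unimodular, then $\rho(M)=\rho(M^T)$.
\end{lem}

\begin{proof}
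For $x,y,z\in\T$ we have
\[|x+y+z|^2-1=\frac{(x+y+z)(xy+yz+zx)-xyz}{xyz}=\frac{(x+y)(y+z)(z+x)}{xyz}.\]
Apply this to the quotients $m_{pk}/m_{qk}$, $k=1,2,3$, and multiply over $p<q$ to get
\[\rho(M)=\prod_{p<q}\prod_{k<l}(m_{pk}m_{ql}+m_{pl}m_{qk})\Big/\prod_{p,k}m_{pk}^2.\]
The numerator is the product of the nine $2\times2$ permanents of $M$. Hence the right hand side is unchanged by transposition.
\end{proof}

\begin{defi}\label{psi}
Let $j\in\{0,1\}$ and $X\in\mathcal{M}_6(\mathbb{C})$. Split the rows of $X$ into $\{j,j+2,j+3\}$ and $\{j+1,j+4,j+5\}$, and its columns into $\{0,1,2\}$ and $\{3,4,5\}$. Let $X_{\mu\nu}$ be the block in the $\mu$th group of rows and the $\nu$th group of columns, and set
\[\Psi_j(X)=\sum_{\mu,\nu=1}^2(-1)^{\mu+\nu}\left(\rho(X_{\mu\nu})-\rho(X_{\mu\nu}^T)\right).\]
\end{defi}

\begin{lem}\label{vanish}
The real polynomials $\Psi_0$ and $\Psi_1$ vanish both on $\cT$ and on $\cU$.
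\end{lem}

\begin{proof}
On $\cT$ every summand vanishes by Lemma \ref{identity}. Let $X\in\cU$. As two distinct rows are orthogonal, the inner product of their left halves is the negative of that of their right halves. Hence $\rho(X_{\mu1})=\rho(X_{\mu2})$. The columns are orthogonal too, so $\rho(X_{1\nu}^T)=\rho(X_{2\nu}^T)$. Thus the eight terms cancel in pairs.
\end{proof}

\subsection{Two calculations at the Fourier matrix}

The splittings were chosen so that $\Psi_j$ is easy to differentiate at $F$. For a real $6\times6$ matrix $w$ let
\[\ell_p(w)=\sum_{k\in\mathbb{Z}_6}(-1)^k(w_{pk}+w_{p+3,k}).\]

\begin{lem}\label{deriv}
Along the line $X(t)=[\zeta^{pk}(1+tw_{pk})]$ the derivative of $\Psi_j$ at $t=0$ is $6\left(\ell_{j+1}(w)-\ell_j(w)\right)$.
\end{lem}

\begin{proof}
Consider any of the four blocks of $F$. Its columns are consecutive, and its three pairs of rows are at distances $1$, $2$ and $3$ in $\mathbb{Z}_6$. The pair at distance $3$ is $\{p,p+3\}$, where $p=j$ for $\mu=1$ and $p=j+1$ for $\mu=2$.

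In the inner product of two neighbouring columns of the block the terms from rows $p$ and $p+3$ cancel, leaving a number of modulus $1$. So two factors of $\rho(X_{\mu\nu}^T)$ vanish at $t=0$, and its derivative is $0$.

Two rows of the block at distance $n$ have an inner product of modulus $|1+\zeta^n+\zeta^{2n}|$, which is $2,0,1$ for $n=1,2,3$. So the factors of $\rho(X_{\mu\nu})$ at $t=0$ are $3,-1,0$, and its derivative is $-3$ times the derivative of
\[\Big(\sum_k(-1)^k(1+tw_{pk})(1+tw_{p+3,k})\Big)^2,\]
where $k$ runs over the columns of the block. At $t=0$ the sum equals $1$ for $\nu=1$ and $-1$ for $\nu=2$. Therefore $\rho(X_{\mu1})-\rho(X_{\mu2})$ has derivative $-6\ell_p(w)$, and the claim follows.
\end{proof}

The second calculation is the familiar fact that $F_6$ has defect $4$.

\begin{lem}[cf.\ Tadej--\.Zyczkowski, \cite{TZ}]\label{defect}
The space $T_F\cT\cap T_F\cU$ has dimension $15$. It consists of the matrices $[\ii\zeta^{jk}R_{jk}]$, where $R$ is real and is a linear combination of the matrices $[\zeta^{mj-nk}]_{j,k}$ with $mn\equiv0\pmod 6$.
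\end{lem}

\begin{proof}
The tangent vectors of $\cT$ at $F$ are the matrices $Y=[\ii\zeta^{jk}R_{jk}]$ with $R$ real. Such a $Y$ is tangent to $\cU$ if and only if $YF^\ast+FY^\ast=0$, that is,
\[\sum_k\zeta^{nk}(R_{j+n,k}-R_{jk})=0\qquad\text{for all } j,n\in\mathbb{Z}_6.\]
Writing $R_{jk}=\sum_{m,n}c_{mn}\zeta^{mj-nk}$, this becomes $\sum_mc_{mn}(\zeta^{mn}-1)\zeta^{mj}=0$ for all $j,n$. Equivalently, $c_{mn}=0$ unless $mn\equiv0$. There remain the $11$ pairs with $m=0$ or $n=0$, and the four pairs $(\pm2,3)$, $(3,\pm2)$. This set is closed under negation, so the real solutions form a space of dimension $15$.
\end{proof}

\section{The four-parameter family}\label{family}

We can now give the

\begin{proof}[Proof of Theorem \ref{main}]
Consider the following $15$ real polynomials on $\mathcal{M}_6(\mathbb{C})$:
\begin{gather*}
\sum_k|x_{jk}|^2-6\quad(0\leq j\leq5),\qquad \sum_j|x_{jk}|^2-6\quad(1\leq k\leq5),\\
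\Psi_0(X),\quad\Psi_1(X),\quad\Psi_0(X^T),\quad\Psi_1(X^T).
\end{gather*}
All of them vanish on $\cT\cup\cU$. For the last four this is Lemma \ref{vanish}, since $\cT$ and $\cU$ are closed under transposition.

We claim that their differentials at $F$ are linearly independent. It is enough to check this on the directions $[\zeta^{jk}w_{jk}]$ with $w$ real. There the first eleven differentials are, up to a factor $2$, the six row sums and five of the column sums of $w$. These are independent, and they all vanish on the four-dimensional space of the matrices
\[w_{jk}=(-1)^kf_j+(-1)^jg_k,\]
where $f$ and $g$ are real sequences of period $3$ with $f_0+f_1+f_2=g_0+g_1+g_2=0$. On this space $\ell_j(w)=12f_j$ and $\ell_j(w^T)=12g_j$. By Lemma \ref{deriv} and $F=F^T$, the last four differentials restrict to
\[72(f_1-f_0),\quad72(f_2-f_1),\quad72(g_1-g_0),\quad72(g_2-g_1),\]
which are independent. This proves the claim.

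By the implicit function theorem the common zero set $\mathcal{Z}$ of the $15$ polynomials is, near $F$, a real-analytic manifold of dimension $72-15=57$. It contains $\cT$ and $\cU$. By Lemma \ref{defect},
\[\dim(T_F\cT+T_F\cU)=36+36-15=57,\]
so $\cT$ and $\cU$ meet transversally at $F$ as submanifolds of $\mathcal{Z}$. Hence $\cT\cap\cU$ is, near $F$, a real-analytic manifold of dimension $15$, with tangent space $T_F\cT\cap T_F\cU$.

Finally, the map $\cT\cap\cU\to\T^{11}$ which reads off the first row and column is a submersion at $F$, because these entries can be moved freely by multiplying rows and columns by phases. Its fibre through $F$ is the set of dephased complex Hadamard matrices. Near $F$ this set is therefore a real-analytic manifold of dimension $15-11=4$, and any local parametrization of it is a four-parameter family.
\end{proof}

\begin{rem}\label{tangent}
The tangent space of the family at $F$ is given, in the notation of Lemma \ref{defect}, by
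\[R_{jk}=\varepsilon_kf_j+\varepsilon_jg_k,\qquad \varepsilon_k=\tfrac12\left(1-(-1)^k\right),\]
where now $f$ and $g$ are real sequences of period $3$ with $f_0=g_0=0$. Indeed, these matrices are of the form required by the lemma, vanish in the first row and column, and form a space of dimension $4$.\hfill$\square$
\end{rem}

\section{The dilation revisited}\label{dil}

In \cite{Sz1} the members of the family are written as
\begin{equation}\label{block}
H=\begin{bmatrix}E&B\\C&D\end{bmatrix},\qquad
E=E(a,b,c,d)=\begin{bmatrix}1&1&1\\1&a&b\\1&c&d\end{bmatrix},
\end{equation}
and are computed from the corner $E$. We now show that the family of Theorem \ref{main} has this description too. The equation and the elimination below are Sz\"oll\H{o}si's, rearranged so that neither Gr\"obner bases nor a special position of the corner is needed.

\subsection{The columns of an adjacent block}

Let $\Gamma=6I-EE^\ast$. A \emph{candidate} for $E$ is a unimodular $3\times3$ matrix $B$ with first row $(1,1,1)$ and $BB^\ast=\Gamma$. If $H$ in \eqref{block} is a dephased complex Hadamard matrix, then $B$ is a candidate for $E$, $C^T$ is a candidate for $E^T$, and $CE^\ast+DB^\ast=0$. Put
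\[s_1=-(1+a+b),\qquad s_2=-(1+c\ol a+d\ol b),\qquad s_3=-(1+\ol c+\ol d),\]
and for $x\in\T$ let
\begin{gather*}
\alpha=\ol s_2-s_1s_3+2s_3x,\qquad \gamma=2s_2+(\ol s_3-s_1s_2)\ol x,\\
\beta=(\ol s_1-s_2s_3)x+2s_1\ol x+s_1s_2s_3-|s_1|^2-|s_2|^2-|s_3|^2.
\end{gather*}
Sz\"oll\H{o}si's sharpening of Haagerup's trick \cite{Ha} takes the form of the following

\begin{lem}[cf.\ \cite{Sz1}]\label{column}
Let $\Gamma$ be positive definite and $x,y\in\T$. Then $v=(1,x,xy)^T$ is a column of some candidate for $E$ if and only if
\begin{equation}\label{col}
\alpha y+\beta+\gamma\ol y=0.
\end{equation}
\end{lem}

\begin{proof}
The self-adjoint matrix $\Gamma'=\Gamma-vv^\ast$ has constant diagonal $2$. Its entries in positions $(1,0)$, $(2,1)$, $(0,2)$ are $r_1=s_1-x$, $r_2=s_2-y$, $r_3=s_3-\ol{xy}$. Multiplying out shows that \eqref{col} is the equation
\begin{equation}\label{haag}
r_1r_2r_3=|r_1|^2+|r_2|^2+|r_3|^2-4.
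\end{equation}
If $v$ is a column of a candidate, then the other two columns give $r_i=\lambda_i(1+z_i)$ with $\lambda_i,z_i\in\T$ and $\lambda_1\lambda_2\lambda_3=z_1z_2z_3=1$. Both sides of \eqref{haag} then equal $2+2\Re[z_1+z_2+z_3]$.

Conversely, \eqref{haag} implies that $r_1r_2r_3$ is real and that $\det\Gamma'=8+2r_1r_2r_3-2\sum|r_i|^2=0$. As $\Gamma'$ is positive definite on the plane $v^\perp$, it is positive semidefinite of rank $2$. As $r_1r_2r_3$ is real, $\Lambda^\ast\Gamma'\Lambda$ is real for some unitary diagonal $\Lambda$. It is thus the Gram matrix of three vectors of length $\sqrt2$ in $\mathbb{R}^2$:
\[\Lambda^\ast\Gamma'\Lambda=[2\cos(\theta_p-\theta_q)]=uu^\ast+\ol u\,\ol u^\ast,\qquad u_p=\mathbf{e}^{\ii\theta_p}.\]
The vectors $v$, $\Lambda u$, $\Lambda\ol u$, each divided by its first coordinate, are the columns of a candidate.
\end{proof}

Eliminating $\ol y$ between \eqref{col} and its conjugate gives $\Delta y=N$, where $\Delta=|\alpha|^2-|\gamma|^2$ and $N=\gamma\ol\beta-\ol\alpha\beta$. So for each solution $(x,y)\in\T^2$ the number $x$ is a root of
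\[\mathcal{P}_E(x)=x^3\left(|N|^2-\Delta^2\right).\]
With $\ol x=1/x$, the exponents of $x$ run from $-1$ to $1$ in $\Delta$ and from $-2$ to $1$ in $N$. Hence $\mathcal{P}_E$ is a polynomial of degree at most $6$.

\subsection{The construction}

We arrive at a version of Sz\"oll\H{o}si's Dilation Algorithm.

\begin{cons}\label{alg}
Let a corner $E$ be given.\normalfont
\begin{enumerate}
\item[\#1:] Find the unimodular roots $x$ of $\mathcal{P}_E$, and for each of them the unimodular roots $y$ of $\alpha y^2+\beta y+\gamma$.
\item[\#2:] List the invertible candidates $B$ whose columns are among the resulting vectors $(1,x,xy)^T$. Do the same with $E^T$ to list the matrices $C^T$.
\item[\#3:] For each pair put $D=-CE^\ast(B^\ast)^{-1}$, and output \eqref{block} if it is a complex Hadamard matrix.
\end{enumerate}
\end{cons}

The counterpart of the completeness theorem of \cite{Sz1} is the following

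\begin{thm}\label{complete}
Suppose that $E$ and $E^T$ have only finitely many invertible candidates, and let $H$ in \eqref{block} be a dephased complex Hadamard matrix. If $B$ is invertible, then none of the polynomials in Construction \ref{alg} vanishes identically, and $H$ is among its finitely many outputs. If $B$ is singular, then $H$ has a $2\times2$ Hadamard submatrix, and so belongs to $K_6^{(3)}$.
\end{thm}

\begin{proof}
Let $B$ be invertible. Then $\Gamma$ is positive definite. So is the corresponding matrix for $E^T$, which has the same eigenvalues, and by symmetry it is enough to treat $E$. By Lemma \ref{column}, equation \eqref{col} has finitely many solutions in $\T^2$, and the columns of $B$ give three of them. In particular $\alpha,\beta,\gamma$ never vanish simultaneously. It only remains to show that $\mathcal{P}_E\not\equiv0$.

Suppose that $\mathcal{P}_E\equiv0$. Wherever $\Delta\neq0$, the real-linear equation \eqref{col} has a unique solution in $\mathbb{C}$, namely $y=N/\Delta$, and this is unimodular. Finiteness forces $\Delta\equiv0$, and then $N\equiv0$. Fix $x\in\T$. If $\alpha=0$, then $\gamma=0\neq\beta$. If $\alpha\neq0$, multiply \eqref{col} by a phase so that $\gamma=\ol\alpha$. This does not change $N$, so $\beta$ becomes real and the equation reads $2\Re[\alpha y]=-\beta$. In both cases there are $2$, $1$ or $0$ solutions $y\in\T$ according as $|\beta|^2-4|\alpha|^2$ is negative, zero or positive. Thus this trigonometric polynomial of degree at most $2$ is nonnegative, is not identically zero, and has at least three zeros. That is impossible, since each zero is at least double.

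For singular $B$ we follow \cite{Sz1}. Dephase $B$ to $E(a',b',c',d')$. Then $(a'-1)(d'-1)=(b'-1)(c'-1)$. If both sides vanish, there is a noninitial row or column of numbers $1$. Otherwise conjugating the equation gives $a'd'=b'c'$, whence $a'+d'=b'+c'$ and $\{a',d'\}=\{b',c'\}$. In all cases two rows or two columns of $B$ are proportional. The entrywise quotient of the corresponding rows or columns of $H$ takes some value $z$ three times, and hence by orthogonality it takes the value $-z$ as well. This gives a $2\times2$ Hadamard submatrix.
\end{proof}

Finally, the construction does succeed on an open set of inputs.

\begin{thm}\label{corner}
There is a nonempty open set $\Omega\subset\T^4$ and a real-analytic family $H(a,b,c,d)$, $(a,b,c,d)\in\Omega$, of dephased complex Hadamard matrices such that $H(a,b,c,d)$ has corner $E(a,b,c,d)$ and is obtained from it by Construction \ref{alg}.
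\end{thm}

\begin{proof}
The corner $E_0$ of $F$ is symmetric, and its $\Gamma$ is positive definite, since the adjacent block is an invertible Vandermonde matrix. Here $s_1=s_2=-2\zeta$ and $s_3=0$, so
\[\alpha=-2\ol\zeta,\qquad\beta=-2\ol\zeta x-8-4\zeta\ol x,\qquad\gamma=-4\zeta-4\zeta^2\ol x.\]
It follows that $N=12x+32\zeta+32\zeta^2\ol x-8\ol x^2$ and $\mathcal{P}_{E_0}(x)=-96x^6+\cdots$. Hence for $E$ near $E_0$ the matrix $\Gamma$ is positive definite, $\mathcal{P}_E$ has degree $6$, and $\alpha$ has no zero on $\T$. The same holds for $E^T$. By Lemma \ref{column} both $E$ and $E^T$ have finitely many candidates, all invertible. So $E$ is the corner of only finitely many dephased complex Hadamard matrices, and Construction \ref{alg} finds all of them.

Let $\kappa$ be the map $H\mapsto(a,b,c,d)$ on a small neighbourhood of $F$ in the manifold of Theorem \ref{main}. By Remark \ref{tangent} its differential at $F$ is
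\[(R_{11},R_{12},R_{21},R_{22})=(f_1+g_1,\ g_2,\ f_2,\ 0),\]
which has rank $3$. If $\kappa$ had rank $4$ nowhere, it would have constant rank $3$ near $F$, and its fibre through $F$ would contain a curve. But this fibre is finite. So $\kappa$ has rank $4$ at some point, and its local inverse there is the required family.
\end{proof}

\begin{rem}
Our argument is local. It does not give the list of all complex Hadamard matrices of order $6$, which was conjectured in \cite{Sz1} and established in \cite{CT1}.\hfill$\square$
\end{rem}

Definition \ref{psi} and Lemma \ref{vanish} work for any splitting of the rows and of the columns into triples. We close with the following

\begin{pro}
Find all complex Hadamard matrices of order $6$ at which the resulting polynomials, together with the row and column norms, have $15$ independent differentials.
\end{pro}

\end{document}
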